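\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cI{\mathcal{I}}
\newcommand\cF{\mathcal{F}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\newcommand\av[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}
\title[Sharp weighted inequalities]{On the sharp weighted constants for the Littlewood--Paley square function\\ and Marcinkiewicz multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact dependence on $[w]_{A_p}$ in the strong- and weak-type estimates for the classical Littlewood--Paley square function and for Marcinkiewicz multipliers, for all $1<p<\infty$, as well as in the endpoint estimates with $A_1$ weights. In particular, the optimal $L^2(w)$ bound for Marcinkiewicz multipliers is $[w]_{A_2}^2$, and two conjectures of Lerner are false. The construction also gives sharp bounds for arbitrary partitions of the frequency line.
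\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the optimal constants in the weighted versions of the Littlewood--Paley and Marcinkiewicz theorems. We begin with two operators for which such constants are already known.

\smallskip

Let $\av{f}_I$ be the average of $f$ over an interval $I\subset\R$, and let $Mf(x)=\sup_{I\ni x}\av{|f|}_I$. The Muckenhoupt characteristics of a weight $w$ are
$$ [w]_{A_1}=\|Mw/w\|_{L^\infty},\qquad [w]_{A_p}=\sup_I\,\av{w}_I\av{w^{1-p'}}_I^{p-1},\quad 1<p<\infty.$$
For an operator $T$ and $t\geq 1$, put
$$ N_p(T,t)=\sup_{[w]_{A_p}\leq t}\|T\|_{L^p(w)\to L^p(w)},\qquad N_{p,\infty}(T,t)=\sup_{[w]_{A_p}\leq t}\|T\|_{L^p(w)\to L^{p,\infty}(w)}.$$
The norms are computed on bounded, compactly supported functions. For a class of operators, we also take the supremum over the class. Unless stated otherwise, the constants denoted by $C$, or implicit in $\lesssim$ and $\simeq$, depend at most on $p$. For $1<p<\infty$ we write, throughout the paper,
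$$ s=t^{1/(p-1)},\qquad \gamma_p=\max\{1,1/(p-1)\},\qquad\text{so that}\quad t^{\gamma_p}=\max\{s,t\}.$$

For the Hilbert transform $H$ we have $N_p(H,t)\simeq t^{\gamma_p}$ and $N_{p,\infty}(H,t)\simeq t$ when $p>1$ (see \cite{H,H0}), while $N_{1,\infty}(H,t)\simeq t\log(1+t)$ by \cite{LOP,LNO}. For the dyadic martingale square function and dyadic weights, the strong-type constant is of order $t^{\max\{1/2,1/(p-1)\}}$ \cite{CMP}, and the weak-type constant is of order $t^{\max\{1/2,1/p\}}$ when $p\neq 2$ \cite{LS,HL}. The last case was settled recently by Os\k{e}kowski \cite{O}, who showed that the weak-type $(2,2)$ bound $(t\log(1+t))^{1/2}$ of \cite{DS} is optimal.

\smallskip

For the original square function of Littlewood and Paley, even the correct power of $t$ has been unknown. Let $e_\xi(x)=e^{2\pi i\xi x}$ and let $T_m$ be the Fourier multiplier with symbol $m$. With $\Delta_k=\{\xi:2^k\leq|\xi|<2^{k+1}\}$, the square function is
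$$ Sf=\Big(\sum_{k\in\Z}|T_{\chi_{\Delta_k}}f|^2\Big)^{1/2}.$$
Its companion is the class $\cM$ of Marcinkiewicz multipliers, that is, of the operators $T_m$ such that
\begin{equation}\label{mar}
 \sup_J|m|+\operatorname{Var}_J m\leq 1
\end{equation}
for each interval $J=\pm(2^k,2^{k+1})$. One of the simplest members of $\cM$ is
$$ T_0=T_{m_0},\qquad m_0=\sum_{k\in\Z}(-1)^k\chi_{\Delta_k}.$$
Kurtz \cite{K} proved in 1980 that all these operators are bounded on $L^p(w)$ for $w\in A_p$. The quantitative form of this fact is due to Lerner \cite{L}.

\begin{theorem}\label{lerner}
For $1<p<\infty$, let $\alpha_p$ and $\beta_p$ be the best exponents in the estimates $N_p(S,t)\lesssim t^{\alpha_p}$ and $N_p(\cM,t)\lesssim t^{\beta_p}$. Then
$$ \max\Big\{1,\frac{3}{2(p-1)}\Big\}\leq\alpha_p\leq\gamma_p+\frac{1}{2(p-1)},\qquad \frac32\gamma_p\leq\beta_p\leq\gamma_p+\frac{p'}{2}.$$
\end{theorem}

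This leaves a gap for $S$ when $p>2$, and for $\cM$ for every $p$; for instance, it gives $3/2\leq\beta_2\leq2$. The lower bounds come from the growth of the unweighted norms as $p\to1$ and $p\to\infty$, found by Bourgain \cite{B2} and Tao and Wright \cite{TW}, through the extrapolation argument of Luque, P\'erez and Rela \cite{LPR}. That argument produces the correct strong-type exponents for $M$, for $H$ and for the martingale square function, and Lerner conjectured that it does so for $S$ and $\cM$ as well \cite[Conjectures 5.1 and 5.2]{L}. Optimal sparse bounds for $S$ and $\cM$ were later obtained by Bakas et al. \cite{BC}, following the work of Chen et al. \cite{CC} on the Walsh model. They rule out the sparse estimate proposed in \cite{L} as a route to $\beta_2=3/2$, but they do not decide the conjectures.

Our main result shows that both conjectures fail whenever there is a gap in Theorem \ref{lerner}. It also identifies the weak-type constants.

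\begin{theorem}\label{mainthm}
For all $1<p<\infty$ and $t\geq1$ we have
\begin{align*}
 N_p(S,t)&\simeq t^{\gamma_p+\frac{1}{2(p-1)}}, & N_p(\cM,t)&\simeq N_p(T_0,t)\simeq t^{\gamma_p+\frac{p'}{2}},\\
 N_{p,\infty}(S,t)&\simeq t^{1+\frac{1}{2(p-1)}}, & N_{p,\infty}(\cM,t)&\simeq N_{p,\infty}(T_0,t)\simeq t^{1+\frac{p'}{2}}.
\end{align*}
\end{theorem}

Thus changing the sign of every second Littlewood--Paley block can cost $[w]_{A_2}^2$, even in the weak norm, and $S$ does not obey a linear bound for any $p$.

For $p=1$ the weak-type inequality fails. Its substitute, which goes back to Tao and Wright \cite{TW} (see \cite{BC} for the weighted form), reads
\begin{equation}\label{modular}
 w(|Tf|>1)\leq N\int_\R\Phi(|f|)\,w,\qquad \Phi(x)=x\log^{1/2}(e+x).
\end{equation}
Let $N_\Phi(T,t)$ be the least $N$ for which \eqref{modular} holds whenever $[w]_{A_1}\leq t$. Here logarithmic corrections appear, and we find them exactly.

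\begin{theorem}\label{endthm}
For all $t\geq1$ we have
$$ N_\Phi(S,t)\simeq t\log^{3/2}(1+t),\qquad N_\Phi(\cM,t)\simeq N_\Phi(T_0,t)\simeq\big(t\log(1+t)\big)^{3/2}.$$
\end{theorem}

The method is not tied to the dyadic blocks. By a \emph{partition} we mean any family $\cI$ of disjoint open intervals which covers almost all of $\R$. Let $\cM_\cI$ and $\cS_\cI$ consist, respectively, of the operators
$$ T_m\qquad\text{and}\qquad S_{\cI,m}f=\Big(\sum_{J\in\cI}|T_{m\chi_J}f|^2\Big)^{1/2},$$
where $m$ satisfies \eqref{mar} for all $J\in\cI$. For an almost periodic function $h$, let $\E h=\lim_{a\to\infty}\av{h}_{[-a,a]}$ and $\|h\|_q=(\E|h|^q)^{1/q}$. For $q\geq2$, let $\Lambda_\cI(q)\in[1,\infty]$ be the best constant in the Khintchine-type inequality
$$ \Big\|\sum_{J\in\cI}c_Je_{\xi_J}\Big\|_q\leq\Lambda_\cI(q)\Big(\sum_{J\in\cI}|c_J|^2\Big)^{1/2},$$
required for all finite sums and all choices of $\xi_J\in J$. We write $a(t)\asymp b(t)$ if $a(t)\leq Cb(Ct)$ and $b(t)\leq Ca(Ct)$ for all $t\geq1$.

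\begin{theorem}\label{genthm}
For every partition $\cI$ and every $1<p<\infty$ we have
\begin{gather*}
 N_p(\cS_\cI,t)\asymp t^{\gamma_p}\Lambda_\cI\big(2t^{1/(p-1)}\big),\qquad N_{p,\infty}(\cS_\cI,t)\asymp t\,\Lambda_\cI\big(2t^{1/(p-1)}\big),\\
 N_2(\cM_\cI,t)\asymp N_{2,\infty}(\cM_\cI,t)\asymp t\,\Lambda_\cI(2t)^2,
\end{gather*}
with constants independent of $\cI$.
\end{theorem}

For $\cM_\cI$ with $p\neq2$ we do not obtain a formula valid for all partitions, but we do cover the dyadic partitions of every finite order (Remark \ref{order}).

\smallskip

The main novelty lies in the lower bounds, which rest on the following observation. A rapidly oscillating weight may have characteristic $t$ and still behave like a constant on all long intervals. If we multiply it by a slowly varying weight of characteristic $t$, the product has characteristic of order $t$, rather than $t^2$. On the other hand, a multiplier with jumps acts as the Hilbert transform in the slow variable and as another multiplier in the fast one, and the norms of these two operators do multiply.

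Several ingredients are borrowed. Separation of scales goes back to Bourgain \cite{B1} and, for weights, to Nazarov's remodeling (see \cite{KT}). The oscillating weights are produced by the iteration algorithm of Rubio de Francia. The endpoint example uses the edge effect of Reguera and Thiele \cite{RT} (see also \cite{LNO}) and, as in \cite{O}, a law of large numbers for many copies of one block. All upper bounds are deduced from the sparse estimates of \cite{BC}; for $p>1$ this deduction is standard.

We should also mention that the preprint \cite{CC} states bounds with the conjectured exponents for Walsh analogues of $S$ and $\cM$. We do not use these statements and we treat only the trigonometric system. However, our construction appears to adapt to the Walsh system, so they may need to be revisited.

The examples are built in Section 2, and the matching upper bounds are proved in Section 3.

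\section{Construction}

We first prepare the objects which live on the fast scale. Then we assemble the example for $p>1$, and finally the one for $p=1$.

\subsection{A building block}
Trigonometric polynomials are allowed to have arbitrary real frequencies, and almost periodic functions are their uniform limits. For such a function $h$ we have $\av{h}_I\to\E h$ as $|I|\to\infty$, uniformly in the position of $I$, and
\begin{equation}\label{aver}
 \lim_{L\to\infty}\int_\R g(x)h(Lx)\,\mathrm{d}x=\E h\int_\R g,\qquad g\in L^1(\R).
\end{equation}
The same holds for bounded measurable periodic $h$. Only periodic functions are needed for Theorems \ref{mainthm} and \ref{endthm}.

\begin{lemma}\label{rdf}
Let $q\geq2$ and let $h\geq0$ be almost periodic with $\|h\|_{q'}\leq1$. Then there is an almost periodic weight $u\geq1+h$ such that $\E u\leq4$ and $[u]_{A_1}\lesssim q$.
\end{lemma}
\begin{proof}
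The operator $M$ commutes with translations and is $1$-Lipschitz in the uniform norm. By Bohr's characterization in terms of almost periods, it preserves almost periodicity. If $g\geq0$ is almost periodic and $|x|\leq a$, then
$$ Mg(x)\leq M(g\chi_{[-2a,2a]})(x)+\sup_{|I|\geq a}\av{g}_I.$$
The norm of $M$ on $L^{q'}(\R)$ is $O(q)$. Letting $a\to\infty$, we get $\|Mg\|_{q'}\leq C_0q\|g\|_{q'}$ with an absolute constant $C_0\geq1$. The series
$$ u=\sum_{k\geq0}(2C_0q)^{-k}M^k(1+h)$$
converges uniformly, and its sum satisfies $\E u\leq\|u\|_{q'}\leq4$ and $Mu\leq2C_0qu$.
\end{proof}

Next, let $m:\R\to\mathbb{C}^d$ be bounded and measurable, where $\mathbb{C}^d$ carries the Euclidean norm; no constant below depends on $d$. Let $\varphi=\sum_\xi a_\xi e_\xi$ be a scalar trigonometric polynomial, and assume that $m$ has one-sided limits at each frequency of $\varphi$. Define
$$ D_m\varphi=\sum_\xi\big(m(\xi+)-m(\xi-)\big)a_\xi e_\xi,\qquad \Sigma_m\varphi=\sum_\xi\frac{m(\xi+)+m(\xi-)}{2}\,a_\xi e_\xi.$$
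We denote by $T_m^L$ the multiplier with symbol $m(\cdot/L)$. Since the characteristics are invariant under dilations, the quantities $N_p$, $N_{p,\infty}$ and $N_\Phi$ are the same for $T_m^L$ as for $T_m$.

\begin{lemma}\label{jumps}
Let $F\in L^2(\R)$ and $f_L=F\cdot\varphi(L\,\cdot)$. Then, as $L\to\infty$,
$$ T_m^Lf_L-F\cdot(\Sigma_m\varphi)(L\,\cdot)-\frac i2\,HF\cdot(D_m\varphi)(L\,\cdot)\longrightarrow0\qquad\text{in }L^2(\R).$$
\end{lemma}
\begin{proof}
We have $T_m^L(Fe_{L\xi})=e_{L\xi}\,T_{m(\xi+\cdot/L)}F$. For $\zeta\neq0$, the symbols $m(\xi+\zeta/L)$ converge boundedly to
$$ \frac{m(\xi+)+m(\xi-)}{2}+\frac{m(\xi+)-m(\xi-)}{2}\operatorname{sgn}\zeta.$$
Since $\operatorname{sgn}$ is the symbol of $iH$, it remains to apply Plancherel's theorem and to sum over the finitely many frequencies $\xi$.
\end{proof}

For the dyadic blocks, $\varphi$ will come from the Riesz product
$$ R_\delta(x)=\prod_{j=1}^n\big(1+\delta\cos(2\pi4^jx)\big),\qquad 0<\delta\leq1.$$
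The sums $\sum_j\varepsilon_j4^j$ with $\varepsilon_j\in\{0,\pm1\}$ are distinct, and therefore
\begin{equation}\label{riesz}
 \|R_\delta\|_1=1,\qquad\|R_\delta\|_2^2=(1+\delta^2/2)^n\leq e^{n\delta^2/2}.
\end{equation}
By H\"older's inequality, it follows that
\begin{equation}\label{riesz2}
 \|R_\delta\|_{(2\rho)'}\leq\|R_\delta\|_2^{1/\rho}\leq e^{1/4}\qquad\text{if }1\leq\rho\leq n\text{ and }\delta=(\rho/n)^{1/2}.
\end{equation}
These bounds remain true if the cosines are replaced by sines.

A sum $\sum\varepsilon_j4^j$ with leading term $\pm4^k$ has modulus between $\frac23\cdot4^k$ and $\frac43\cdot4^k$. Hence the only frequencies of $R_\delta$ at which a dyadic block begins or ends are the numbers $\pm4^j$, and their coefficients equal $\delta/2$. Put $m_1=(\chi_{\Delta_{2j}})_{j=1}^n$, so that $|T_{m_1}f|\leq Sf$. For $\varphi=R_\delta-1$ we obtain
\begin{equation}\label{Dphi}
 D_{m_0}\varphi(x)=2i\delta\sum_{j=1}^n\sin(2\pi4^jx),\qquad D_{m_1}\varphi(x)=i\delta\big(\sin(2\pi4^jx)\big)_{j=1}^n.
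\end{equation}

\subsection{Construction of the example}
Fix $1<p<\infty$ and $t\geq1$. Let $m$ and $\varphi$ be any pair as in Lemma \ref{jumps}, with $D_m\varphi\neq0$, and set
\begin{equation}\label{kappa}
 \kappa=\frac{\|D_m\varphi\|_{2t}}{\|\varphi\|_{(2s)'}}.
\end{equation}
We will show that the constants for $T_m$ exceed those for $H$ by the factor $\kappa$. We may assume that $\|\varphi\|_{(2s)'}=1$.

\smallskip

\emph{Step 1: the fast scale.} Let $v$ be the weight given by Lemma \ref{rdf} for $q=2s$ and $h=|\varphi|$. Let $u$ be the weight given for $q=2t$ and $h=(|D_m\varphi|/\kappa)^{2t-1}$. Then $u,v\geq1$ and
\begin{equation}\label{fast}
 \E u\leq4,\qquad\E\big(|\varphi|^pv^{1-p}\big)\leq\E v\leq4,\qquad\E\big(|D_m\varphi|u\big)\geq\kappa.
\end{equation}
We connect $v^{1-p}$ with $u$ by the weights $\omega_\vartheta=u^\vartheta v^{(1-p)(1-\vartheta)}$, $0\leq\vartheta\leq1$. Since $u,v\geq1$, we have
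\begin{equation}\label{omega1}
 \omega_\vartheta\leq u,\qquad\omega_\vartheta^{1-p'}\leq v.
\end{equation}
Moreover, H\"older's inequality and the identity $s^{p-1}=t$ give
\begin{equation}\label{omega2}
 [\omega_\vartheta]_{A_p}\leq[u]_{A_p}^\vartheta[v^{1-p}]_{A_p}^{1-\vartheta}\leq[u]_{A_1}^\vartheta[v]_{A_1}^{(p-1)(1-\vartheta)}\lesssim t.
\end{equation}

\emph{Step 2: the slow scale.} We use the two standard examples for the Hilbert transform. For $\rho\geq1$, let
$$ V(x)=(1+|x|)^{1/\rho-1},\qquad I_-=[-e^\rho,0],\qquad I_+=[e^\rho,e^{3\rho}].$$
Direct integration shows that $[V]_{A_1}\lesssim\rho$, $V(I_-)\simeq\rho$ and $V(I_+)\lesssim\rho$. We define a weight $W$, a function $F$ and an interval $G$ in one of two ways.

(a) Take $\rho=t$, $W=V$, $F=\chi_{I_+}$ and $G=I_-$. On $G$ we have $\pi|HF|\geq\log(e^{2t}/2)\geq t$, so
\begin{equation}\label{slowa}
 \int_G|HF|\,W\gtrsim t\,\|F\|_{L^p(W)}W(G)^{1/p'}.
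\end{equation}

(b) Take $\rho=s$, $W=V^{1-p}$, $F=V\chi_{I_-}$ and $G=I_+$. Then $\|F\|_{L^p(W)}^p=V(I_-)\simeq s$ and $HF(x)\gtrsim s/x$ on $G$, so
\begin{equation}\label{slowb}
 \int_G|HF|^pW\gtrsim s^p\int_Gx^{-1-(p-1)/s}\,\mathrm{d}x\gtrsim s^p\|F\|_{L^p(W)}^p.
\end{equation}

In both cases $[W]_{A_p}\lesssim t$, and $W(x)\leq2^pW(y)$ whenever $|x-y|\leq1$.

\smallskip

\emph{Step 3: gluing.} The distance between $G$ and the support of $F$ exceeds $1$. Pick a $1$-Lipschitz function $\theta:\R\to[0,1]$ equal to $1$ on $G$ and to $0$ on the support of $F$. The example is
$$ w_L(x)=W(x)\,\omega_{\theta(x)}(Lx),\qquad f_L(x)=F(x)\varphi(Lx).$$
Thus the fast factor of the weight is $v^{1-p}$ where the function lives, and it is $u$ on the interval $G$, where we will measure $T_m^Lf_L$.

\begin{lemma}\label{char}
We have $[w_L]_{A_p}\lesssim t$ for all sufficiently large $L$.
\end{lemma}
\begin{proof}
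The functions $\log u$ and $\log v$ are bounded. Hence there is $\eta\in(0,1]$, independent of $L$, such that $\omega_\vartheta\leq2\omega_{\vartheta'}$ whenever $|\vartheta-\vartheta'|\leq\eta$.

Suppose first that $|I|\leq\eta$, and fix $x_0\in I$. On $I$, the weight $w_L$ agrees with $W(x_0)\omega_{\theta(x_0)}(L\,\cdot)$ up to the factor $2^{p+1}$. So \eqref{omega2} gives $\av{w_L}_I\av{w_L^{1-p'}}_I^{p-1}\lesssim t$.

If $|I|>\eta$, cut $I$ into intervals of lengths between $\eta/2$ and $\eta$. For large $L$, the averages of $u(L\,\cdot)$ and $v(L\,\cdot)$ over all intervals of length at least $\eta/2$ are at most $5$. On each piece, $W$ is constant up to the factor $2^p$. Therefore \eqref{omega1} yields
$$ \av{w_L}_I\lesssim\av{W}_I,\qquad\av{w_L^{1-p'}}_I\lesssim\av{W^{1-p'}}_I,$$
and the claim follows from $[W]_{A_p}\lesssim t$.
\end{proof}

\begin{lemma}\label{key}
With $\kappa$ given by \eqref{kappa}, we have
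$$ N_{p,\infty}(T_m,Ct)\gtrsim t\kappa\qquad\text{and}\qquad N_p(T_m,Ct)\gtrsim t^{\gamma_p}\kappa.$$
\end{lemma}
\begin{proof}
Let $g\geq0$ be a bounded function vanishing outside $G$. By \eqref{aver} and \eqref{fast},
$$ \lim_{L\to\infty}\int|f_L|^pw_L\leq4\int|F|^pW,\qquad\lim_{L\to\infty}\int g^{p'}w_L\leq4\int g^{p'}W.$$
On $G$ we have $F=0$, and the weights $w_L=W\cdot u(L\,\cdot)$ are bounded there uniformly in $L$. Thus Lemma \ref{jumps}, \eqref{aver} and \eqref{fast} give
$$ \lim_{L\to\infty}\int|T_m^Lf_L|\,g\,w_L=\frac12\,\E\big(|D_m\varphi|u\big)\int|HF|\,g\,W\geq\frac\kappa2\int|HF|\,g\,W.$$

In case (a), take $g=\chi_G$ and apply Kolmogorov's inequality
$$ \int_G|T_m^Lf_L|\,w_L\leq p'\,\|T_m^Lf_L\|_{L^{p,\infty}(w_L)}\,w_L(G)^{1/p'}.$$
Together with \eqref{slowa} and Lemma \ref{char}, this gives $N_p(T_m,Ct)\geq N_{p,\infty}(T_m,Ct)\gtrsim t\kappa$. In case (b), take $g=|HF|^{p-1}\chi_G$. Then H\"older's inequality, \eqref{slowb} and Lemma \ref{char} give $N_p(T_m,Ct)\gtrsim s\kappa$.
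\end{proof}

It remains to choose $m$ and $\varphi$.

\begin{proof}[Proof of the lower bounds in Theorem \ref{mainthm}]
Let $n=\lceil\max\{s,t\}\rceil$, $\delta=(s/n)^{1/2}$ and $\varphi=R_\delta-1$. By \eqref{riesz2} we have $\|\varphi\|_{(2s)'}\leq3$. For the square function, \eqref{Dphi} gives
$$ \|D_{m_1}\varphi\|_{2t}\geq\|D_{m_1}\varphi\|_2=(s/2)^{1/2}.$$
For $T_0$, let $R^*$ be the Riesz product built from sines, with the parameter $\delta^*=(t/n)^{1/2}$. By \eqref{riesz2} and \eqref{Dphi},
$$ e^{1/4}\|D_{m_0}\varphi\|_{2t}\geq\big|\E(R^*D_{m_0}\varphi)\big|=n\delta\delta^*=(st)^{1/2}=t^{p'/2}.$$
Lemma \ref{key} now yields all the lower bounds for $t\geq C$. For $1\leq t<C$ it suffices to consider $w\equiv1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{genthm}]
Let $q=2s$. Take a finite sum $P=\sum_Jc_Je_{\xi_J}$ with $\xi_J\in J$ and $\sum_J|c_J|^2=1$, and put $\lambda=\|P\|_q$. Approximating $\lambda^{1-q}|P|^{q-2}P$ uniformly, we find a trigonometric polynomial $\varphi=\sum a_\xi e_\xi$ with $\|\varphi\|_{q'}=1$ and $|\E(\varphi\overline P)|\geq\lambda/2$. By the Schwarz inequality,
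$$ b:=\Big(\sum_J|a_{\xi_J}|^2\Big)^{1/2}\geq\lambda/2.$$
For each $J$ appearing in $P$, choose a point $\xi_J'>\xi_J$ of $J$ which is not a frequency of $\varphi$. Let $m_J=\frac13\chi_{(\xi_J,\xi_J')}$ and $m=\sum_Jm_J$. Then $m$ satisfies \eqref{mar}.

For the vector symbol $\mathbf m=(m_J)_J$ we have $|T_{\mathbf m}f|=S_{\cI,m}f$ and $|D_{\mathbf m}\varphi|\equiv b/3$, so $\kappa\geq\lambda/6$. If $p=2$, then $q=2t$, and for the scalar symbol $m$ we get
$$ \kappa=\|D_m\varphi\|_q\geq|\E(\overline\varphi\,D_m\varphi)|=b^2/3\geq\lambda^2/12.$$
We apply Lemma \ref{key} and take the supremum over $P$.
\end{proof}

\subsection{The endpoint example}
For $p=1$, the slow example must exhibit the growth $t\log t$ for the Hilbert transform. We need more than the statement of \cite{LNO}: the function $F$ has to be smaller than the relevant level of $HF$ by a power of $t$, which leaves room for the factor $\varphi$ under $\Phi$. We therefore give a direct construction. Let $n$ be a large integer and put
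$$ \varepsilon=n^{-1/2},\qquad\lambda=\tfrac14n^{1/2}\log n.$$

\emph{Step 1: one block.} Let $B=[\frac14,\frac34)+\Z$. Let $\psi$ be the $1$-periodic function equal to $\chi_{[1/4-\varepsilon,1/4)}-\chi_{[3/4,3/4+\varepsilon)}$ on $[0,1)$. It has mean zero and vanishes on $B$. Its conjugate function $\tilde\psi(x)=\mathrm{p.v.}\int_0^1\psi(y)\cot\pi(x-y)\,\mathrm{d}y$ satisfies, for large $n$,
\begin{equation}\label{moments}
 \mu:=2\int_{1/4}^{3/4}\tilde\psi=\frac4\pi\int_0^\varepsilon\log\cot(\pi z)\,\mathrm{d}z\geq\varepsilon\log\frac1\varepsilon,\qquad 2\int_{1/4}^{3/4}\tilde\psi^2\leq4\varepsilon.
\end{equation}
In particular, $n\mu\geq2\lambda$.

\smallskip

\emph{Step 2: iteration.} Let $L_1,\ldots,L_n$ be positive integers such that $4L_j$ divides $L_{j+1}$. Put $U_0=[0,1)$ and
$$ U_j=\{x\in U_{j-1}:L_jx\in B\},\qquad F=\sum_{j=1}^n\chi_{U_{j-1}}\psi(L_j\,\cdot).$$
The set $U_{j-1}$ is a union of intervals of the form $[k/L_j,(k+1)/L_j)$, and hence $|U_j|=2^{-j}$. The $j$-th summand of $F$ vanishes outside $U_{j-1}\setminus U_j$. Thus $|F|$ takes only the values $0$ and $1$, and $F=0$ on $U_n$.

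\begin{lemma}\label{lln}
For large $n$, the numbers $L_j$ can be chosen so that the set $G=\{x\in U_n:HF(x)\geq\lambda\}$ satisfies $|G|\geq2^{-n-1}$.
\end{lemma}
\begin{proof}
Let $Y_j=\sum_{i=1}^j(\tilde\psi(L_i\,\cdot)-\mu)$ and $y_j=2^j\int_{U_j}Y_j^2$, with $Y_0=0$. Suppose that $L_1,\ldots,L_{j-1}$ are fixed, and let $L_j\to\infty$. First,
\begin{equation}\label{conj}
 \big\|H\big(\chi_{U_{j-1}}\psi(L_j\,\cdot)\big)-\chi_{U_{j-1}}\tilde\psi(L_j\,\cdot)\big\|_{L^2(\R)}\longrightarrow0.
\end{equation}
Indeed, for a partial sum of the Fourier series of $\psi$ this is Lemma \ref{jumps} with $m=-i\operatorname{sgn}$. The remainder contributes at most twice its $L^2(0,1)$ norm, uniformly in $L_j$.

Next, we have
\begin{align*}
 2^{-j}y_j=\int_{U_{j-1}}Y_{j-1}^2\,\chi_B(L_j\,\cdot)&+2\int_{U_{j-1}}Y_{j-1}\big[(\tilde\psi-\mu)\chi_B\big](L_j\,\cdot)\\
 &+\int_{U_{j-1}}\big[(\tilde\psi-\mu)^2\chi_B\big](L_j\,\cdot).
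\end{align*}
The first integral tends to $2^{-j}y_{j-1}$, by \eqref{aver}. The second tends to $0$, since $(\tilde\psi-\mu)\chi_B$ has mean zero and so its dilates converge to $0$ weakly in $L^2(0,1)$. The third is at most $4\varepsilon2^{-j}$, by \eqref{moments}.

We choose $L_j$ so that $y_j\leq y_{j-1}+5\varepsilon$ and the norm in \eqref{conj} is at most $2^{-n}/n$. After $n$ steps we obtain
$$ \Big(2^n\int_{U_n}|HF-n\mu|^2\Big)^{1/2}\leq(5n\varepsilon)^{1/2}+1.$$
The right-hand side is $o(\lambda)$ and $n\mu\geq2\lambda$, so Chebyshev's inequality gives the claim.
\end{proof}

\emph{Step 3: the weight.} Let $r(x)=\operatorname{dist}(x,\frac13+\Z)$ and $\Gamma=\{r\leq4^{-n}/12\}$, and put
$$ u=1+4^n\chi_\Gamma+\frac1n\min\{4^n,1/r\}.$$
This function is $1$-periodic, $\E u\lesssim1$ and $\E(u\chi_\Gamma)\geq1/6$. Furthermore,
\begin{equation}\label{Mu}
 Mu\lesssim\min\{4^n,1/r\}\leq nu.
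\end{equation}
To see this, note that $u\lesssim\min\{4^n,1/r\}$. This gives $Mu\lesssim4^n$, and also $\av{u}_I\lesssim1/r(x)$ for the intervals $I\ni x$ shorter than $r(x)/2$. For longer intervals, use $\int_Iu\lesssim1+|I|$.

For a multiple $L=L_{n+1}$ of $4L_n$, define
$$ w_L=\begin{cases}
1/n&\text{on }\R\setminus U_1,\\
2^j/n&\text{on }U_j\setminus U_{j+1},\ 1\leq j<n,\\
2^nu(L\,\cdot)&\text{on }U_n.
\end{cases}$$
On the set $\{F\neq0\}$ this weight does not depend on $L$, and
\begin{equation}\label{Fnorm}
 w_L(F\neq0)=\sum_{j=1}^n2\varepsilon|U_{j-1}|\cdot\frac{2^{j-1}}{n}=2\varepsilon.
\end{equation}

\begin{lemma}\label{A1}
We have $[w_L]_{A_1}\lesssim n$.
\end{lemma}
\begin{proof}
For $1\leq j\leq n$, the set $U_j$ is a union of intervals $[k/L_{j+1},(k+1)/L_{j+1})$, which we call $j$-cells. The average of $w_L$ over a $j$-cell equals
$$ \sum_{i=j}^{n-1}\frac{2^i}{n}\,2^{j-i-1}+2^j\,\E u\lesssim2^j.$$
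The same bound holds for each subinterval which shares an endpoint with the cell. For $j<n$ this is because $w_L=2^j/n$ on the two outer quarters of the cell, and for $j=n$ it is because $Mu(0)\lesssim1$, by \eqref{Mu}.

Let $x\notin U_n$, and let $j\geq1$ be the first index with $x\notin U_j$, so that $w_L(x)=2^{j-1}/n$. If $I\ni x$, then $I\cap U_j$ splits into subintervals of the above type, while $w_L\leq2^j$ outside $U_j$. Hence $Mw_L(x)\lesssim2^j\lesssim nw_L(x)$. For $x\in U_n$ we use \eqref{Mu} and the inequality $w_L\leq2^nu(L\,\cdot)$, valid on all of $\R$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{endthm}]
Let $\varphi=R_\delta-1$, where $n\delta^2=\log n$, and let $f_L=F\cdot\varphi(L\,\cdot)$. By \eqref{riesz}, $\|\varphi\|_1\leq2$ and $\|\varphi\|_2^2\leq n^{1/2}$. Since $4^j\equiv1\pmod3$, we have $\sin(2\pi4^jx)\geq1/2$ for $x\in\Gamma$ and $1\leq j\leq n$. Consequently, \eqref{Dphi} implies that $|D_m\varphi|\geq\kappa$ on $\Gamma$, where now
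$$ \kappa=(n\log n)^{1/2}\ \text{ if }m=m_0,\qquad\kappa=\tfrac12(\log n)^{1/2}\ \text{ if }m=m_1.$$
Put $\beta=\lambda\kappa/4$, and note that $\beta\geq n^{1/2}$ for large $n$.

On the set $\{x\in G:Lx\in\Gamma\}$ we have $F=0$ and $\frac12|HF|\,|D_m\varphi(L\,\cdot)|\geq2\beta$. The weights $w_L$ are bounded uniformly in $L$. Thus Lemma \ref{jumps}, \eqref{aver} and Lemma \ref{lln} give
$$ \liminf_{L\to\infty}w_L\big(|T_m^Lf_L|>\beta\big)\geq2^n|G|\,\E(u\chi_\Gamma)\geq\frac1{12}.$$
On the other hand, by \eqref{aver}, \eqref{Fnorm} and the inequality $\Phi(x)\leq x+x^2$,
$$ \lim_{L\to\infty}\int\Phi(|f_L|/\beta)\,w_L=2\varepsilon\,\E\Phi(|\varphi|/\beta)\leq2\varepsilon\Big(\frac2\beta+\frac{n^{1/2}}{\beta^2}\Big)\leq\frac{6\varepsilon}{\beta}.$$
In view of Lemma \ref{A1}, we get $N_\Phi(T_m,Cn)\gtrsim\beta/\varepsilon\simeq\kappa\,n\log n$. This is $(n\log n)^{3/2}$ for $T_0$, and it is of order $n\log^{3/2}n$ for $S$. Bounded values of $t$ are again handled by $w\equiv1$.
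\end{proof}

\section{Upper bounds}

\subsection{Sparse domination}
For a Young function $\Psi$, let
$$\av{f}_{\Psi,I}=\inf\{a>0:\av{\Psi(|f|/a)}_I\leq1\}.$$
If $\Psi(x)=x^r$, we write $r$ in place of $\Psi$. For $E\subset\Z$, let $Z(\Psi,E)$ be the best constant in the inequality $(\sum_{k\in E}|\hat f(k)|^2)^{1/2}\leq Z\av{f}_{\Psi,[0,1]}$ for Fourier coefficients. For $\Xi\subset\R$, put $Z^*(\Psi,\Xi)=\sup_{j\in\Z}Z(\Psi,\lfloor2^j\Xi\rfloor)$. Finally, let $Z^{**}(\Psi,\cI)$ be the supremum of $Z^*(\Psi,\Xi)$ over the sets $\Xi$ obtained by picking one point from the closure of each $J\in\cI$.

Call a finite subfamily $\cF$ of a dyadic lattice \emph{sparse} if, for each $I\in\cF$, the members of $\cF$ strictly contained in $I$ cover at most $1/8$ of $I$. The following statement is contained in \cite[Theorems B and E]{BC}. The notion of sparseness used there is wider, but it reduces to ours at the cost of an absolute constant, by the three lattice theorem and the splitting of sparse families (see \cite{LN}).

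\begin{theorem}\label{sparse}
Let $\cI$ be a partition, let $\Xi=\R\setminus\bigcup\cI$, and let $m$ satisfy \eqref{mar} for all $J\in\cI$. For bounded, compactly supported $f$ and $g$ we have
\begin{align*}
 \int S_{\cI,1}f\cdot|g|&\lesssim Z^*(\Psi_1,\Xi)\sup_\cF\sum_{I\in\cF}|I|\av{f}_{\Psi_1,I}\av{g}_{1,I},\\
 \int|T_mf|\,|g|&\lesssim Z^{**}(\Psi_1,\cI)Z^{**}(\Psi_2,\cI)\sup_\cF\sum_{I\in\cF}|I|\av{f}_{\Psi_1,I}\av{g}_{\Psi_2,I}.
\end{align*}
The suprema are taken over sparse families, and the implied constants are absolute.
\end{theorem}

By monotone convergence, these bounds extend to all measurable $g$. We now compare the constants with $\Lambda_\cI$.

\begin{lemma}\label{compare}
Let $q\geq2$. If $\Xi$ has at most two points in each $J\in\cI$, then $Z^*(q',\Xi)\leq2\Lambda_\cI(q)$. Moreover,
$$ e^{-2\pi}\Lambda_\cI(q)\leq Z^{**}(q',\cI)\leq2\Lambda_\cI(q).$$
\end{lemma}
\begin{proof}
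By duality, $Z(q',E)$ is the best constant in $\|\sum_{k\in E}c_ke_k\|_q\leq Z\|c\|_{\ell^2}$. Let $E\subset\lfloor2^j\Xi\rfloor$ be finite. Choose $\vartheta\in(0,1)$ such that all the points $2^{-j}(k+\vartheta)$, $k\in E$, belong to $\bigcup\cI$. If five of them were in one $J$, then $J$ would contain the intervals $2^{-j}[k,k+1)$ corresponding to the three middle ones, and hence three points of $\Xi$. So $E$ splits into four sets, each of which gives at most one point in every $J$. For each of these sets the constant is at most $\Lambda_\cI(q)$, and therefore $Z(q',E)\leq2\Lambda_\cI(q)$. This proves both upper bounds.

Conversely, let $P=\sum c_Je_{\xi_J}$ be a finite sum with $\xi_J\in J$. Write $2^j\xi_J=k_J+\vartheta_J$, where $k_J\in\Z$ and $0\leq\vartheta_J<1$. For large $j$ the integers $k_J$ are distinct, and
$$ P(2^jx)=\sum_{l\geq0}\frac{(2\pi ix)^l}{l!}\sum_Jc_J\vartheta_J^l\,e_{k_J}(x).$$
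Thus $\av{P}_{q,[0,2^j]}\leq e^{2\pi}Z^{**}(q',\cI)\|c\|_{\ell^2}$, and we let $j\to\infty$.
\end{proof}

It follows that each operator $S_{\cI,m}\in\cS_\cI$ satisfies
\begin{equation}\label{sparseS}
 \int S_{\cI,m}f\cdot|g|\lesssim\Lambda_\cI(q)\sup_\cF\sum_{I\in\cF}|I|\av{f}_{q',I}\av{g}_{1,I}.
\end{equation}
Indeed, by Fatou's lemma it suffices to consider finitely many $J$, and to replace each $m\chi_J$ by $m\chi_{(a_J,b_J)}$ with $[a_J,b_J]\subset J$. This symbol equals $\int\chi_{(y,b_J)}\,\mathrm{d}\nu_J(y)$ almost everywhere, for a complex measure $\nu_J$ on $[a_J,b_J)$ of total variation at most $1$. By Minkowski's inequality, the square function is then bounded by an average of square functions of the form $(\sum_J|T_{\chi_{(y_J,b_J)}}f|^2)^{1/2}$. To each of these we apply Theorem \ref{sparse} and Lemma \ref{compare}, with the finite set $\Xi=\bigcup_J\{y_J,b_J\}$.

Let $\cI_d$ be the partition into the intervals $\pm(2^k,2^{k+1})$. For this partition, all the sets $\lfloor2^j\Xi\rfloor$ involved in Theorem \ref{sparse} have a bounded number of points in each dyadic block. Zygmund's inequalities for lacunary series \cite{Z} and Lemma \ref{compare} therefore give
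\begin{equation}\label{zygmund}
 \Lambda_{\cI_d}(q)\lesssim q^{1/2},\qquad Z^{**}(\Phi,\cI_d)+Z^*\big(\Phi,\R\setminus\textstyle\bigcup\cI_d\big)\lesssim1.
\end{equation}

\subsection{Weighted estimates}
Given a dyadic lattice, put
$$M_b^wg(x)=\sup_{I\ni x}\Big(\frac1{w(I)}\int_I|g|^bw\Big)^{1/b},$$
where $I$ runs over the lattice. For $b<r<\infty$, this operator is bounded on $L^r(w)$ and on the Lorentz space $L^{r,1}(w)$, with bounds depending only on $b$ and $r$.

\begin{lemma}\label{RH}
Let $1\leq p<\infty$, $[w]_{A_p}\leq t$ and $b>1$. There is a constant $C_{p,b}$ such that for $q\geq C_{p,b}\,t$ and every interval $I$,
$$ \av{gw}_{q',I}\leq2\av{w}_I\Big(\frac1{w(I)}\int_I|g|^bw\Big)^{1/b}.$$
\end{lemma}
\begin{proof}
Let $r=q'$; we may assume that $r\leq(1+b)/2$. H\"older's inequality gives
$$ \av{gw}_{r,I}\leq\av{|g|^bw}_I^{1/b}\av{w}_{\nu,I}^{1-1/b},\qquad\nu=1+\frac{b(r-1)}{b-r}.$$
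By the sharp reverse H\"older inequality \cite{HP}, we have $\av{w}_{\nu,I}\leq2\av{w}_I$ whenever $\nu\leq1+c_p/t$. This condition holds if $C_{p,b}$ is large enough.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{mainthm} and \ref{genthm}]
We will show that for every partition $\cI$,
\begin{equation}\label{upper}
 N_p(\cS_\cI,t)\lesssim t^{\gamma_p}\Lambda_\cI(Cs),\qquad N_p(\cM_\cI,t)\lesssim t^{\gamma_p}\Lambda_\cI(Cs)\Lambda_\cI(Ct),
\end{equation}
and that the same holds for $N_{p,\infty}$ with $t$ in place of $t^{\gamma_p}$. This suffices, by \eqref{zygmund} and the inequality $Sf\leq\sqrt2\,S_{\cI_d,1}f$.

Let $[w]_{A_p}\leq t$ and $\sigma=w^{1-p'}$, so that $[\sigma]_{A_{p'}}\leq s$. Put $a=(1+p)/2$ and $b=(1+p')/2$. For a sparse family $\cF$, let $A_\cF f=\sum_{I\in\cF}\av{f}_I\chi_I$ and $f^*=\sigma M_a^\sigma(f/\sigma)$. Then $\|f^*\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$. If $C$ is large enough, Lemma \ref{RH}, applied to $\sigma$ and to $w$, gives
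\begin{equation}\label{form}
 \sum_{I\in\cF}|I|\av{f}_{(Cs)',I}\av{gw}_{(Ct)',I}\leq4\int A_\cF f^*\cdot M_b^wg\cdot w.
\end{equation}
It is known that $N_p(A_\cF,t)\lesssim t^{\gamma_p}$ and $N_{p,\infty}(A_\cF,t)\lesssim t$ (see \cite{CMP,HL}). Hence \eqref{form} is bounded by a constant multiple of
$$ \|f\|_{L^p(w)}\min\big\{t^{\gamma_p}\|g\|_{L^{p'}(w)},\ t\|g\|_{L^{p',1}(w)}\big\}.$$
We insert this into \eqref{sparseS} and into the second estimate of Theorem \ref{sparse}, with $gw$ in place of $g$, and use Lemma \ref{compare}. The strong-type bounds follow by duality, and the weak-type bounds follow by taking for $g$ the indicator functions of sets.
\end{proof}

For the endpoint, we adapt the decomposition of Domingo-Salazar, Lacey and Rey \cite{DS}.

\begin{proof}[Proof of the upper bounds in Theorem \ref{endthm}]
Let $[w]_{A_1}\leq t$, and let $q=Ct$ be as in Lemma \ref{RH} with $b=3/2$. By Theorem \ref{sparse}, Lemma \ref{compare} and \eqref{zygmund},
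\begin{equation}\label{endform}
 \int|Tf|\,|g|\leq K\sup_\cF\sum_{I\in\cF}|I|\av{f}_{\Phi,I}\av{g}_{q',I},
\end{equation}
where $K\simeq1$ if $T=S$, and $K\simeq t^{1/2}$ if $T\in\cM$. Put
$$ \ell=\lceil\log_2(1+t)\rceil,\qquad X=tK\int\Phi(|f|)\,w.$$
We must prove that $w(|Tf|>1)\lesssim\ell^{3/2}X$. We will use the elementary inequalities $\Phi(xy)\leq2\Phi(x)\Phi(y)$ and $\Phi(2x)\leq3\Phi(x)$.

Let $\Omega=\{M\Phi(K|f|)>1\}$. The weighted weak-type bound for $M$ gives $w(\Omega)\lesssim t\int\Phi(K|f|)w\lesssim\ell^{1/2}X$. Let $G$ be a bounded measurable subset of $\{|Tf|>1\}\setminus\Omega$. By \eqref{endform} with $g=w\chi_G$ and Lemma \ref{RH}, there is a sparse family $\cF$ such that
\begin{equation}\label{wG}
 w(G)\leq4\sum_{I\in\cF}a_Ib_Iw(I),\qquad a_I=\av{Kf}_{\Phi,I},\quad b_I=\Big(\frac{w(G\cap I)}{w(I)}\Big)^{2/3}.
\end{equation}
If $a_I>1$, then $I\subset\Omega$ and $b_I=0$. So only the families $\cF_k=\{I\in\cF:2^{-k}<a_I\leq2^{1-k}\}$ with $k\geq1$ contribute.

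Let $h_k=\Phi(2^kK|f|)$. For $I\in\cF_k$ we have $1<\av{h_k}_I\leq3$. Let $E_I$ be the part of $I$ not covered by the smaller members of $\cF_k$. Then $\int_{E_I}h_k\geq|I|-\frac38|I|\geq\frac12|I|$, and hence
$$ w(I)\leq t|I|\operatorname*{ess\,inf}_Iw\leq2t\int_{E_I}h_kw.$$
The sets $E_I$, $I\in\cF_k$, are disjoint, so
\begin{equation}\label{level}
 \sum_{I\in\cF_k}w(I)\leq2t\int h_kw\lesssim2^k(k+\ell)^{1/2}X.
\end{equation}
Since $b_I\leq1$, the levels $k\leq\ell$ contribute $O(\ell^{3/2}X)$ to \eqref{wG}.

For the remaining levels we use the Schwarz inequality. By \eqref{level},
$$ \sum_{k>\ell}\sum_{I\in\cF_k}a_I^2w(I)\lesssim\sum_{k>\ell}2^{-k}k^{1/2}X\lesssim\ell^{1/2}X/t.$$
If $E_I'$ is the part of $I$ not covered by the smaller members of $\cF$, then $w(I)\leq2t\,w(E_I')$. These sets are disjoint, and therefore
$$ \sum_{I\in\cF}b_I^2w(I)\leq2t\int\big(M_{3/2}^w\chi_G\big)^2w\lesssim t\,w(G).$$
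Altogether, $w(G)\lesssim\ell^{3/2}X+(\ell^{1/2}Xw(G))^{1/2}$. As $w(G)$ is finite, this gives $w(G)\lesssim\ell^{3/2}X$, and it remains to take the supremum over $G$.
\end{proof}

We close with two further applications of Lemma \ref{key}.

\begin{remark}\label{order}
Let $\cI_\tau$ be the partition whose complement consists of $0$ and the sums of at most $\tau$ distinct integer powers of $2$. Then, with constants depending on $p$ and $\tau$,
$$ N_p(S_{\cI_\tau,1},t)\simeq t^{\gamma_p+\frac{\tau}{2(p-1)}},\qquad N_p(\cM_{\cI_\tau},t)\simeq t^{\gamma_p+\frac{\tau p'}{2}},$$
and the same holds for $N_{p,\infty}$ with $1$ in place of $\gamma_p$. For the strong type of the second-order square function with $p=2$, compare \cite{Ba}.

The upper bounds follow from \eqref{upper}, Lemma \ref{compare} and the estimate $Z^{**}(q',\cI_\tau)\lesssim q^{\tau/2}$ (see \cite[Section 1]{BC}). For the lower bounds, take $n=\lceil\max\{s,t\}\rceil+\tau$, $\delta=(s/n)^{1/2}$, $\delta^*=(t/n)^{1/2}$ and $\varphi=R_\delta$. Each sum $\xi=4^{j_1}+\dots+4^{j_\tau}$ with $n\geq j_1>\dots>j_\tau\geq1$ is the left endpoint of the interval $J_\xi=(\xi,\xi+4^{j_\tau})\in\cI_\tau$. The right endpoint has odd $2$-adic valuation, so it is not a frequency of $\varphi$. For $\mathbf m=(\chi_{J_\xi})_\xi$ and $m=\sum_\xi\chi_{J_\xi}$ we thus get
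$$ |D_{\mathbf m}\varphi|\equiv\binom n\tau^{1/2}\Big(\frac\delta2\Big)^\tau\simeq s^{\tau/2},\qquad\E\big(R_{\delta^*}D_m\varphi\big)=\binom n\tau\Big(\frac{\delta\delta^*}{4}\Big)^\tau\simeq(st)^{\tau/2}.$$
Now apply \eqref{riesz2} and Lemma \ref{key}.
\end{remark}

\begin{remark}
The lower bounds for $S$ in Theorem \ref{mainthm} hold for the square function $S_{\cI,1}$ of every infinite partition. Indeed, we can choose left endpoints $\xi_1,\ldots,\xi_n$ of intervals $J_1,\ldots,J_n\in\cI$ so that the sums $\sum\varepsilon_j\xi_j$, $\varepsilon_j\in\{0,\pm1\}$, are distinct, since each step excludes only finitely many values. Let $n=\lceil s\rceil$ and $\delta=(s/n)^{1/2}$, and let $\varphi$ be the Riesz product with $\xi_j$ in place of $4^j$. It satisfies \eqref{riesz2}, and for $\mathbf m=(\chi_{J_j})_{j=1}^n$ we have $\|D_{\mathbf m}\varphi\|_2\geq s^{1/2}/2$. So Lemma \ref{key} applies with $\kappa\gtrsim s^{1/2}$.
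\end{remark}

\section*{Artificial Intelligence Statement}
The results and the text of this paper were produced by an AI system (Claude).

\end{document}
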